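\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{When Is Transparency Free?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I characterize the finite Markov chains of private values under which every Bayesian dynamic mechanism can be replaced, at no cost to anyone, by a periodic \textit{ex post} one. Either values are serially independent, or they persist (possibly reflected) until they are reset to an \textit{extreme} value. Among stochastically monotone chains, the same condition is necessary and sufficient for Myerson's ironed virtual values to have a dynamic counterpart.
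\end{abstract}

\section{Introduction}

A designer who deals with the same agents over time can keep them in the dark. If no agent learns what the others have reported, honesty need only pay on average, and the mechanism need only be Bayesian incentive compatible (BIC). Periodic \textit{ex post} incentive compatibility (EPIC) demands that honesty pay even for an agent who sees the whole history and her rivals' current values. In a static model with independent scalar values and linear utilities, the stronger requirement costs nothing \citep{MV,GGKMS}. In dynamic models there are sufficient conditions under which an optimal mechanism is EPIC \citep{KLN13,PST} but, to my knowledge, no counterpart of the static theorem. I ask which laws of motion for values make transparency free.

I fix a Markov chain \(P\) on a finite set of real values and keep utilities linear. The agents, their entry dates and priors, the horizon, the costs, and the constraints that link decisions over time are arbitrary. The chain is \textit{universally transparent} if, however these are chosen, every BIC mechanism can be replaced by an EPIC mechanism that leaves each type exactly as well off and the designer no worse off.

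My main result is that there are just two kinds of universally transparent chain. The first is serially independent. The second has the form
\[
P_\theta=\alpha\delta_{\sigma(\theta)}+\beta\delta_{\min}+\gamma\delta_{\max},
\]
where \(\sigma\) is the identity or the reflection of the set of values: a value persists, or flips, until it is reset to the bottom or the top. Every two-state chain is of one of these kinds. With three or more values and full-support transitions, any serial dependence at all makes secrecy strictly profitable in some environment.

The same condition answers a second question. \citet{My81} attaches to each prior an ironed virtual value, which solves every static allocation problem in which a buyer with that prior takes part. I show that a stochastically monotone chain admits such virtual values if and only if it is universally transparent, and I give a formula for them when it does.

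For sufficiency, I construct virtual values that follow a Markov chain of their own, and whose transitions preserve convexity. The slopes of the resulting value function supply the payments. For necessity, I show that two types with the same virtual value today must give the same virtual value to every option on tomorrow's trade. Otherwise the designer gains by hiding which of two problems an agent faces. This yields a system of equations for the rows of \(P\), which I solve.

\section{Environment and universal transparency}

The set of values is \(\Theta=\{z_1<\dots<z_m\}\subset\R\), with \(m\geq2\) and gaps \(\Delta_j\coloneqq z_{j+1}-z_j\). A chain \(P\) assigns to each \(\theta\in\Theta\) a distribution \(P_\theta\) on \(\Theta\). Write \(P_j\) for \(P_{z_j}\) and \(P_\theta g\) for the expectation of \(g\) under \(P_\theta\). The chain is \textit{stochastically monotone} if \(P_{j+1}\) first-order dominates \(P_j\) for every \(j<m\).

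An \textit{environment} has finitely many agents and dates \(t=1,\dots,T\). Agent \(i\) enters at a known date \(\tau_i\) and draws her entry value \(\theta_{i\tau_i}\) from a full-support prior \(\pi_i\). Her value \(\theta_{it}\) then follows \(P\). Values are private, independent across agents, and unaffected by decisions. At date \(t\), the designer chooses a decision \(x_t\) from a nonempty finite set that may depend on her earlier decisions. Writing \(x^t=(x_1,\dots,x_t)\), she bears a cost \(c_t(x^t)\), and each agent who has entered obtains \(a_{it}(x^t)\theta_{it}\) less her payment. Payoffs add over dates. Costs and coefficients are arbitrary real numbers, and a \textit{buyer environment} is one in which every coefficient is nonnegative.\footnote{Discount factors can be absorbed into costs and coefficients, and type-independent utility terms into costs and payments. Repeated auctions, the sale of a fixed inventory, and irreversible public projects are all environments.}

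In a \textit{mechanism}, the agents who have entered simultaneously report values at each date. The decision and the payments then depend on the current reports and the history. Finite lotteries are permitted, including one before date \(1\), and the history records all past reports, decisions, payments, and lottery outcomes. Agents may randomize their reports. There are three incentive requirements.
\begin{itemize}[nosep]
\item The mechanism is \textit{BIC} if, when the others are truthful, no agent gains from a strategy that depends only on her own values and reports.
\item It is \textit{publicly incentive compatible} (PIC) if this remains so when her strategy may also depend on the history.
\item It is \textit{EPIC} if, after every history and at every profile of current values, truth-telling from then on is optimal for an agent who observes the history and all values realized so far, provided the others are truthful from then on.
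\end{itemize}
EPIC implies PIC, which implies BIC. By the revelation principle \citep{My86}, BIC mechanisms cover what the designer can achieve under any disclosure policy.

Under truth-telling, let \(U_i(\theta)\) be the expected payoff of agent \(i\) with entry value \(\theta\), and let
\[
S\coloneqq\E\sum_{t}\Big(\sum_{i:\tau_i\leq t}a_{it}\theta_{it}-c_t\Big)
\]
be expected surplus. Profit is \(S-\sum_i\E_{\pi_i}U_i\). The mechanism is \textit{individually rational} (IR) if every \(U_i\) is nonnegative. The \textit{optimal profit} is the supremum of profit over IR and BIC mechanisms. One mechanism \textit{matches} another if it has the same functions \(U_i\) and at least as much surplus, hence at least as much profit.

\begin{definition}
The chain \(P\) is \textit{universally transparent} if, in every environment, every BIC mechanism is matched by an EPIC mechanism.
\end{definition}

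\begin{definition}
The chain \(P\) \textit{admits virtual values} if each full-support prior \(\pi\) can be assigned a function \(\psi^\pi\) of finite sequences of values so that, in every buyer environment, the optimal profit is the maximum of the \textit{virtual surplus}
\begin{equation}\label{eq:vs}
\E\sum_t\Big(\sum_{i:\tau_i\leq t}a_{it}v_{it}-c_t\Big),
\end{equation}
where \(v_{it}=\psi^{\pi_i}(\theta_{i\tau_i},\dots,\theta_{it})\). The maximum is over all rules that base each decision on the values realized so far, with no incentive constraints.
\end{definition}

I use the following standard fact twice.

\begin{lemma}\label{lem:fees}
Suppose that reporting \(z_j\) gives type \(\theta\) the payoff \(G_j(\theta)\) less a fee, and that \(G_j(z_{l+1})-G_j(z_l)\) is nonnegative and nondecreasing in \(j\) for every \(l<m\). Choose the fees so that the truthful payoffs satisfy \(U(z_1)=0\) and \(U(z_{j+1})-U(z_j)=G_j(z_{j+1})-G_j(z_j)\). Then truth-telling is optimal and \(U\geq0\).
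\end{lemma}

\begin{proof}
The increments of \(U\) are nonnegative. They are at least those of \(G_j\) above \(z_j\) and at most those of \(G_j\) below \(z_j\). Hence \(U(\theta)-U(z_j)\geq G_j(\theta)-G_j(z_j)\) for every \(\theta\).
\end{proof}

\section{Extreme resets}

Call \(P\) \textit{serially independent} if all its rows coincide.

\begin{definition}
The chain \(P\) is an \textit{extreme-reset chain} if
\begin{equation}\label{eq:reset}
P_\theta=\alpha\delta_{\sigma(\theta)}+\beta\delta_{z_1}+\gamma\delta_{z_m}
\end{equation}
for every \(\theta\in\Theta\), where \(\alpha>0\), \(\beta,\gamma\geq0\), and \(\sigma\colon\R\to\R\) is either the identity or the reflection \(v\mapsto z_1+z_m-v\), with \(\sigma(\Theta)=\Theta\).
\end{definition}

Constant values form an extreme-reset chain. So does every two-state chain that is not serially independent: take \(\alpha=|P_2(z_2)-P_1(z_2)|\), \(\beta=\min_jP_j(z_1)\), and \(\gamma=\min_jP_j(z_2)\), with \(\sigma\) the identity if \(P_2(z_2)>P_1(z_2)\) and the reflection otherwise.

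\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[nosep]
\item \(P\) is universally transparent.
\item In every environment, requiring PIC does not lower the optimal profit.
\item In every environment in which all agents enter at date \(1\), requiring EPIC does not lower the optimal profit.
\item \(P\) is serially independent or an extreme-reset chain.
\end{enumerate}
If these conditions fail, then the second fails with two agents and three dates, and the third fails with two agents and two dates.
\end{theorem}

Applications usually concern buyers whose values are stochastically monotone. The boundary does not move under those restrictions, and it is also the boundary of Myerson's method.

\begin{theorem}\label{thm:iron}
Let \(P\) be stochastically monotone. The following are equivalent:
\begin{enumerate}[nosep]
\item \(P\) admits virtual values.
\item In every buyer environment, requiring EPIC does not lower the optimal profit.
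\item \(P\) is serially independent or an extreme-reset chain with \(\sigma\) the identity.
\end{enumerate}
If these conditions hold, every buyer environment has an optimal mechanism that is deterministic, is EPIC, and gives every truthful agent a nonnegative continuation payoff after every history and at every profile of current values.
\end{theorem}

Neither theorem asks that priors be regular. I prove both in Section~\ref{sec:proofs}.

\begin{corollary}
Every two-state chain is universally transparent. If \(m\geq3\), a chain with full-support transitions is universally transparent only if it is serially independent, and the universally transparent chains form a set of dimension \(m-1\) in the \(m(m-1)\)-dimensional set of all chains.
\end{corollary}

\begin{proof}
Two-state chains satisfy the last condition of Theorem~\ref{thm:main}. Under \eqref{eq:reset}, \(P_1\) is concentrated on \(\{z_1,z_m\}\), so it lacks full support when \(m\geq3\). The serially independent chains have dimension \(m-1\), and the extreme-reset chains have dimension two.
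\end{proof}

The failure occurs in ordinary auctions.

\begin{example}
Two bidders enter at date \(1\) with values uniform on \(\{3,4,5\}\). At date \(2\), a value is kept with probability \(1/4\) and is otherwise redrawn uniformly. One object is for sale at each date. The first costs the seller nothing, and the second costs her \(15/4\) if sold.

Fix a BIC mechanism and a bidder. Let \(A(j)\) be her probability of winning the first object after reporting \(j\), and \(A(j,\theta)\) her probability of winning the second after reporting \(j\) and then \(\theta\). Let \(W_j(\theta)\) be her best date-\(2\) payoff with value \(\theta\) after the report \(j\). For \(j\in\{3,4\}\),
\begin{equation}\label{eq:example}
U(j+1)-U(j)\geq A(j)+\tfrac14\big(W_j(j+1)-W_j(j)\big)\geq A(j)+\tfrac14A(j,j).
\end{equation}
Under IR, profit is therefore at most the maximal virtual surplus computed with first-date virtual values \((1,3,5)\) and with second-date virtual values equal to the true ones, except for \(2\) after the sequence \((3,3)\) and \(7/2\) after \((4,4)\).

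A BIC mechanism attains this bound. Maximize virtual surplus, breaking ties evenly. Then \(A=(1/6,1/2,5/6)\) and each \(A(j,\cdot)\) is nondecreasing, so date-\(2\) payments can make truth-telling optimal with \(W_j(\theta+1)-W_j(\theta)=A(j,\theta)\). The increments \(A(j)+\frac14A(j,\theta)\) increase in \(j\) because \(1/3>1/4\), and Lemma~\ref{lem:fees} applies.

No IR and EPIC mechanism attains the bound. For such a mechanism, \eqref{eq:example} holds conditional on the rival's entry value. Attaining the bound requires equality in each of these conditional inequalities, as well as maximal virtual surplus. Condition on the rival's entry value being \(5\). Then \(A(3)=A(4)=A(4,4)=0\) and \(A(3,4)\geq1/4\). The equalities give \(U(5)=U(4)\) and \(U(4)-U(3)=\frac14(W_3(4)-W_3(3))\). But type \(5\) can report \(3\), so \(U(5)-U(3)\geq\frac14(W_3(5)-W_3(3))\). Subtracting yields \(U(5)-U(4)\geq\frac14A(3,4)>0\), a contradiction.

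Had values been redrawn from \(\{3,5\}\), Theorem~\ref{thm:main} would have ruled out any such loss.
\end{example}

\section{Sufficiency}

Throughout this section, \(P\) is serially independent or an extreme-reset chain. In the second case, let \(\rho\coloneqq\alpha\) if \(\sigma\) is the identity and \(\rho\coloneqq-\alpha\) otherwise, so that the mean of \(P_\theta\) is affine in \(\theta\) with slope \(\rho\). In the first case, set \(\alpha=\rho=0\). I omit any term that is multiplied by a zero weight.

I first define virtual values, then use them to bound every BIC mechanism, and then construct an EPIC mechanism that attains the bound. Because this works for every weighting of the agents' interim utilities, a separation argument finishes the proof.

Call a pair \((\theta,v)\in\Theta\times\R\) \textit{admissible} if \(v\leq z_1\) whenever \(\theta=z_1\), and \(v\geq z_m\) whenever \(\theta=z_m\). A \textit{score} is a nondecreasing function \(v\colon\Theta\to\R\) for which every pair \((\theta,v(\theta))\) is admissible.

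If \(P\) is serially independent, set \(\Phi(v,\theta)\coloneqq\theta\). If it is an extreme-reset chain, let \(D=D(v)\) be the unique solution of
\begin{equation}\label{eq:D}
\alpha D+\beta\min\{D-z_1,0\}+\gamma\max\{D-z_m,0\}=\alpha\sigma(v),
\end{equation}
and set
\[
\Phi(v,\theta)\coloneqq
\begin{cases}
\min\{D(v),z_1\}&\text{if }\theta=z_1,\\
D(v)&\text{if }z_1<\theta<z_m,\\
\max\{D(v),z_m\}&\text{if }\theta=z_m.
\end{cases}
\]
Given a score \(v_i\), agent \(i\)'s virtual values are
\begin{equation}\label{eq:virtual}
v_{i\tau_i}\coloneqq v_i(\theta_{i\tau_i})
\qquad\text{and}\qquad
v_{i,t+1}\coloneqq\Phi(v_{it},\theta_{i,t+1}).
\end{equation}
Thus, in an extreme-reset chain, a virtual value inside \([z_1,z_m]\) moves as a true value would. One that lies outside is pooled with the reset to the nearer extreme.

\begin{lemma}\label{lem:virtual}
\begin{enumerate}[nosep]
\item For every \(v\in\R\), the function \(\Phi(v,\cdot)\) is a score.
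\item If \((\theta,v)\) is admissible and \(\theta'\sim P_\theta\), then \(\E g(\Phi(v,\theta'))\) is a function \(\bar Pg(v)\) of \(v\) alone, for every \(g\colon\R\to\R\). This function is constant if \(P\) is serially independent.
\item For an extreme-reset chain, \(\Phi(v,\sigma(\theta))=D(v)\) whenever \((\theta,v)\) is admissible. Moreover, if \(g\) is convex and \(s\) is a subgradient of \(g\) at \(D(v)\), then \(\rho s\) is a subgradient of \(\bar Pg\) at \(v\).
\end{enumerate}
\end{lemma}

\begin{proof}
The first part and the serially independent case are immediate. Consider an extreme-reset chain and an admissible pair. If \(\sigma(\theta)=z_1\), then \(\sigma(v)\leq z_1\), so \(D(v)\leq z_1\) by \eqref{eq:D}. Likewise, \(D(v)\geq z_m\) if \(\sigma(\theta)=z_m\). Hence \(\Phi(v,\sigma(\theta))=D(v)\), and
\[
\bar Pg(v)=\alpha g(D(v))+\beta g(\min\{D(v),z_1\})+\gamma g(\max\{D(v),z_m\}).
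\]

For the last claim, write \(D=D(v)\) and \(D'=D(v')\). Convexity gives \(g(b')-g(b)\geq s(b'-b)\) whenever \(b=b'\), \(D\leq b\leq b'\), or \(b'\leq b\leq D\). Each of the pairs \((D,D')\), \((\min\{D,z_1\},\min\{D',z_1\})\), and \((\max\{D,z_m\},\max\{D',z_m\})\) is of this kind. Adding the three inequalities with weights \(\alpha,\beta,\gamma\) and using \eqref{eq:D},
\[
\bar Pg(v')-\bar Pg(v)\geq s\alpha\big(\sigma(v')-\sigma(v)\big)=\rho s(v'-v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bound}
For every BIC mechanism and every agent \(i\), there is a function \(s_i\colon\Theta\to\R\) such that
\begin{equation}\label{eq:subgrad}
U_i(\theta')\geq U_i(\theta)+s_i(\theta)(\theta'-\theta)\quad\text{for all }\theta,\theta'\in\Theta
\end{equation}
and, for every score \(v_i\),
\begin{equation}\label{eq:wedge}
\E\sum_{t\geq\tau_i}a_{it}(v_{it}-\theta_{it})\geq\sum_\theta\pi_i(\theta)\big(v_i(\theta)-\theta\big)s_i(\theta).
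\end{equation}
\end{lemma}

\begin{proof}
Drop the index \(i\). For a sequence \(h\) of the agent's reports ending at date \(t\), let \(A(h)\) and \(p(h)\) be her expected date-\(t\) coefficient and payment when the others are truthful. Let \(W(h;\theta')\) be her best continuation payoff after these reports if her next value is \(\theta'\). It is zero when \(t=T\). If her date-\(t\) value is \(\theta\), the last report in \(h\) earns her
\[
w(h;\theta)\coloneqq A(h)\theta-p(h)+P_\theta W(h;\cdot).
\]
Call \(h=(h^-,\theta)\) \textit{possible} if it has positive probability as a sequence of values. BIC implies \(W(h^-;\theta)=w(h;\theta)\) for possible \(h\), and \(U=W(\emptyset;\cdot)\). For possible \(h=(h^-,\theta)\), define backward in time
\[
s(h)\coloneqq A(h)+\rho\,s(h,\sigma(\theta)),
\]
with \(s=0\) beyond date \(T\). The sequence \((h,\sigma(\theta))\) is possible whenever \(\rho\neq0\).

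I claim that \(W(h^-;\theta')-W(h^-;\theta)\geq s(h)(\theta'-\theta)\) for every \(\theta'\in\Theta\). Indeed, the left side is at least
\[
w(h;\theta')-w(h;\theta)=A(h)(\theta'-\theta)+\alpha\big[W(h;\sigma(\theta'))-W(h;\sigma(\theta))\big],
\]
and the claim follows by backward induction. At entry, this is \eqref{eq:subgrad}. Applying the claim in both directions also shows that \(s(h^-,\cdot)\) is nondecreasing on the possible successors of \(h^-\).

Next, let \(v\) be the virtual value at the end of \(h\). I claim that
\[
\E\Big[\sum_{r\geq t}a_r(v_r-\theta_r)\,\Big|\,h\Big]\geq(v-\theta)s(h).
\]
By backward induction, the left side is at least \(A(h)(v-\theta)\) plus the expectation of \((\Phi(v,\theta')-\theta')s(h,\theta')\) under \(P_\theta\). That expectation is zero in the serially independent case. Otherwise, with \(D=D(v)\), it equals
\begin{multline}\label{eq:three}
\alpha(D-\sigma(\theta))\,s(h,\sigma(\theta))+\beta\min\{D-z_1,0\}\,s(h,z_1)\\
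+\gamma\max\{D-z_m,0\}\,s(h,z_m).
\end{multline}
Since \(s(h,\cdot)\) is nondecreasing, replacing \(s(h,z_1)\) and \(s(h,z_m)\) by \(s(h,\sigma(\theta))\) does not raise \eqref{eq:three}. By \eqref{eq:D}, the result is \(\rho(v-\theta)s(h,\sigma(\theta))\). This proves the claim, and averaging it over entry values gives \eqref{eq:wedge}.
\end{proof}

\begin{lemma}\label{lem:implement}
Fix an environment, scores \(v_i\), and indices \(e_{ij}\in\{j,j+1\}\) for \(j<m\). There are a deterministic EPIC mechanism and functions \(s_i\colon\Theta\to\R\) with the following properties.
\begin{enumerate}[nosep]
\item The mechanism maximizes \eqref{eq:vs} for the virtual values \eqref{eq:virtual}.
\item Each \(s_i(\theta)\) depends on \(\theta\) only through \(v_i(\theta)\), and \eqref{eq:wedge} holds with equality.
\item \(U_i(z_1)=0\) and \(U_i(z_{j+1})-U_i(z_j)=\Delta_js_i(z_{e_{ij}})\).
\item In a buyer environment with \(\rho\geq0\), all truthful continuation payoffs are nonnegative.
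\end{enumerate}
Only finitely many mechanisms arise as the scores and indices vary.
\end{lemma}

\begin{proof}
\textit{Decisions.} For a vector \(v\) of real numbers indexed by the agents present at date \(t\), set \(J_{T+1}\coloneqq0\) and
\[
J_t(x^{t-1},v)\coloneqq\max_{x_t}\Big\{\sum_{i:\tau_i\leq t}a_{it}(x^t)v^i-c_t(x^t)+\E J_{t+1}(x^t,\tilde v)\Big\}.
\]
Here the coordinates of \(\tilde v\) are independent. An incumbent's moves from \(v^i\) according to \(\bar P\), and an entrant's is the score of a draw from her prior. The mechanism applies \eqref{eq:virtual} to the reports and selects a maximizer, breaking ties by a fixed order. By the first part of Lemma~\ref{lem:virtual}, an agent's current report and current virtual value are admissible after every history. By the second part, this dynamic program maximizes \eqref{eq:vs}.

With \(x_t\) the selected decision, define
\[
s_{it}(x^{t-1},v)\coloneqq a_{it}(x^t)+\rho\,\E s_{i,t+1}\big(x^t,(D(v^i),\tilde v^{-i})\big),
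\qquad s_{i,T+1}\coloneqq0.
\]
Then \(s_{it}\) is a subgradient of \(J_t\) in the coordinate \(v^i\). To see this, suppose it holds at \(t+1\), so that \(J_{t+1}\) is convex in that coordinate. By Lemma~\ref{lem:virtual}, \(s_{it}\) is a subgradient of the expression in braces at the selected decision, hence of the maximum. In particular, \(s_{it}\) is nondecreasing in \(v^i\).

\textit{Payments.} Fix an agent \(i\), a date \(t\geq\tau_i\), a history, and the others' current reports. Let \(s(\hat\theta)\) be the value of \(s_{it}\) when she reports \(\hat\theta\). It is nondecreasing in \(\hat\theta\). Define a target payoff \(u_t\colon\Theta\to\R\) as follows.
\begin{itemize}[nosep]
\item If \(t=\tau_i\), or if \(P\) is serially independent, let \(u_t(z_1)=0\) and \(u_t(z_{j+1})-u_t(z_j)=\Delta_js(z_{e_{ij}})\).
\item Otherwise, let \(u_t(\theta)=s^\circ\cdot(\theta-z_1)\), where \(s^\circ\) is the value of \(s_{it}\) when her own coordinate is \(D(v_{i,t-1})\).
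\end{itemize}
In both cases,
\begin{equation}\label{eq:target}
u_t(\theta)\geq u_t(\hat\theta)+s(\hat\theta)(\theta-\hat\theta)\quad\text{for all }\theta,\hat\theta\in\Theta.
\end{equation}
In the first case this follows from the monotonicity of \(s\). In the second it follows because \(s(z_1)\leq s^\circ\leq s(z_m)\) and \(s(\hat\theta)=s^\circ\) for every other report.

After the report \(\hat\theta\), let \(\bar u\) be her next target function, averaged over the others' next reports as if their current and next reports were truthful. Let \(\bar u=0\) if \(t=T\). Charge her \(a_{it}\hat\theta+P_{\hat\theta}\bar u-u_t(\hat\theta)\).

Suppose that from date \(t+1\) on truth-telling is optimal and yields the targets. If the others are truthful, type \(\theta\) then obtains from the report \(\hat\theta\)
\[
u_t(\hat\theta)+a_{it}(\theta-\hat\theta)+(P_\theta-P_{\hat\theta})\bar u=u_t(\hat\theta)+s(\hat\theta)(\theta-\hat\theta).
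\]
The equality holds because either the two rows coincide, or \(\bar u\) is affine with slope equal to the expectation in the definition of \(s_{it}\) and the means of the two rows differ by \(\rho(\theta-\hat\theta)\). By \eqref{eq:target} and backward induction, the mechanism is EPIC and the targets are the truthful continuation payoffs.

\textit{The remaining properties.} Let \(s_i(\theta)\) be the expectation of \(s(\theta)\) at entry. The history and the others' values are independent of the agent's entry value, so \(s_i(\theta)\) depends only on \(v_i(\theta)\), and the third property holds. Under truth-telling, conditional on the history and all current values,
\[
\E\sum_{r\geq t}a_{ir}(v_{ir}-\theta_{ir})=(v_{it}-\theta_{it})s_{it}.
\]
This is the induction that uses \eqref{eq:three}, now with equality. The second term of \eqref{eq:three} is nonzero only when \(D<z_1\), and then the values \(z_1\) and \(\sigma(\theta)\) lead to the same virtual value and so to the same slope. The third term is treated in the same way. Thus \eqref{eq:wedge} holds with equality. In a buyer environment with \(\rho\geq0\), every \(s_{it}\), and hence every target, is nonnegative.

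Finally, there are finitely many deterministic maps from report histories to decisions. After a report \(\hat\theta\) with virtual value \(v\), the virtual value \(D(v)\) is generated by the report \(\sigma(\hat\theta)\). Consequently, that map determines every slope used in the payments, and together with the indices it determines the mechanism.
\end{proof}

It remains to choose the scores. This is static ironing.

\begin{lemma}\label{lem:iron}
Fix a full-support prior \(\pi\) and a function \(d\colon\Theta\to\R\) that sums to zero. There are a score \(v\) and indices \(e_j\in\{j,j+1\}\) such that
\[
-\sum_\theta d(\theta)U(\theta)\leq\sum_\theta\pi(\theta)\big(v(\theta)-\theta\big)s(\theta)
\]
whenever \((U,s)\) satisfies \eqref{eq:subgrad}. The two sides are equal whenever \(s\) is a function of \(v\) and \(U(z_{j+1})-U(z_j)=\Delta_js(z_{e_j})\) for all \(j<m\).
\end{lemma}

\begin{proof}
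Let \(F_j\coloneqq\sum_{l>j}d(z_l)\). Put \(e_j=j\) if \(F_j\geq0\) and \(e_j=j+1\) otherwise. Define
\[
\varphi(z_j)\coloneqq z_j-\frac{\Delta_j\max\{F_j,0\}+\Delta_{j-1}\min\{F_{j-1},0\}}{\pi(z_j)},
\]
omitting the terms in \(F_0=F_m=0\). Condition \eqref{eq:subgrad} places \(U(z_{j+1})-U(z_j)\) in \([\Delta_js(z_j),\Delta_js(z_{j+1})]\). Hence \(s\) is nondecreasing and
\[
\sum_\theta d(\theta)U(\theta)=\sum_{j<m}F_j\big(U(z_{j+1})-U(z_j)\big)\geq\sum_{j<m}F_j\Delta_js(z_{e_j})=\E_\pi[(\theta-\varphi)s],
\]
with equality for the stated increments.

Let \(v\) be the projection of \(\varphi\) in \(L^2(\pi)\) onto the cone of nondecreasing functions. For nondecreasing \(s\) and \(\varepsilon>0\), the function \(v+\varepsilon s\) lies in the cone, so \(\E_\pi[(\varphi-v)s]\leq0\). If \(s\) is a function of \(v\), then \(v\pm\varepsilon s\) lies in the cone for small \(\varepsilon\), so this expectation is zero. Taking \(s=-\mathbf 1_{\{z_1\}}\) and \(s=\mathbf 1_{\{z_m\}}\) gives \(v(z_1)\leq\varphi(z_1)\leq z_1\) and \(v(z_m)\geq\varphi(z_m)\geq z_m\). Thus \(v\) is a score.
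\end{proof}

\begin{proposition}\label{prop:suff}
Serially independent chains and extreme-reset chains are universally transparent. If \(\rho\geq0\), they admit virtual values, and in every buyer environment a mechanism from Lemma~\ref{lem:implement} is optimal.
\end{proposition}

\begin{proof}
Fix an environment and functions \(d_i\) that each sum to zero. Choose scores and indices by Lemma~\ref{lem:iron}, and let \(V^\star\) be the maximal virtual surplus. By Lemmas~\ref{lem:iron} and~\ref{lem:bound}, every BIC mechanism satisfies
\begin{equation}\label{eq:support}
S-\sum_{i,\theta}d_i(\theta)U_i(\theta)\leq S+\sum_i\E\sum_{t\geq\tau_i}a_{it}(v_{it}-\theta_{it})\leq V^\star.
\end{equation}
The mechanism of Lemma~\ref{lem:implement} satisfies both inequalities with equality.

Represent a mechanism by the vector consisting of \(S\) and the differences \(U_i(z_j)-U_i(z_1)\), \(j\geq2\). Let \(\mathcal Z\) be the finite set of vectors of the mechanisms in Lemma~\ref{lem:implement}. Let \(\mathcal K\) be the set of vectors obtained from the convex hull of \(\mathcal Z\) by weakly lowering \(S\). It is closed and convex. If the vector of a BIC mechanism lay outside \(\mathcal K\), some linear functional would be strictly larger there than anywhere on \(\mathcal K\). Its weight on \(S\) would be nonnegative. Since \(\mathcal Z\) is finite, that weight could be raised slightly while keeping the strict inequality against \(\mathcal Z\). After rescaling, the functional would be the left side of \eqref{eq:support} for some \((d_i)\), a contradiction.

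Hence, for every BIC mechanism, an initial lottery over the mechanisms of Lemma~\ref{lem:implement} reproduces its utility differences and yields at least its surplus. This lottery is EPIC. Constant payments at entry then reproduce the utility levels.

For the last claim, take \(d_i=\pi_i-\delta_{z_1}\). The resulting virtual values depend only on \(P\) and \(\pi_i\). Profit is the left side of \eqref{eq:support} less \(\sum_iU_i(z_1)\), so it is at most \(V^\star\) under IR. In a buyer environment with \(\rho\geq0\), the mechanism of Lemma~\ref{lem:implement} is IR and earns \(V^\star\).
\end{proof}

\section{Necessity}

Throughout this section, \(m\geq3\) and \(P\) is arbitrary.

\subsection{The virtual value of an option}

Let \(C_j(p)\coloneqq\sum_\theta P_j(\theta)(\theta-p)^+\) be the value to type \(z_j\) of the right to buy one unit tomorrow at the price \(p\). An \textit{offer} is a price \(p\in[z_1,z_m]\) together with a set \(Y\subseteq\Theta\) of purchasers such that \(\{\theta>p\}\subseteq Y\subseteq\{\theta\geq p\}\). For \(j<m\), \(v\leq z_j\), and \(c\in\R\), define
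\begin{equation}\label{eq:O}
O_j(v,c)\coloneqq\max_{(p,Y)}\Big\{\sum_{\theta\in Y}P_j(\theta)(\theta-c)-(z_j-v)\frac{C_{j+1}(p)-C_j(p)}{\Delta_j}\Big\}.
\end{equation}
Define \(O_m(z_m,c)\) in the same way, without the last term. The maximum exists, is continuous in \(v\), and satisfies \(O_j(z_j,c)=C_j(c)\). The next lemma shows that \(O_j(v,c)\) bounds what the designer gains, net of information rents, from being able to supply type \(z_j\) tomorrow at the cost \(c\), when that type's virtual value today is \(v\).

An \textit{option problem} has one agent, with prior \(\pi=(\pi_1,\dots,\pi_m)\), and two dates. The first decision \(x\) has coefficient \(a(x)\) and cost \(\kappa(x)\), and is either \textit{open} or \textit{closed}. After an open decision, the designer may supply one unit (coefficient one) at the cost \(c\), or do nothing. After a closed decision she can only do nothing. Let
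\begin{equation}\label{eq:phi}
\varphi_j\coloneqq z_j-\Delta_j\frac{\sum_{l>j}\pi_l}{\pi_j}\quad(j<m),\qquad\varphi_m\coloneqq z_m,
\end{equation}
and
\[
\Lambda_j(x)\coloneqq\varphi_ja(x)-\kappa(x)+O_j(\varphi_j,c)\,\mathbf 1\{x\text{ is open}\}.
\]

\begin{lemma}\label{lem:option}
In an option problem, every BIC mechanism satisfies
\begin{equation}\label{eq:optionbound}
S-\sum_j\pi_j\big(U(z_j)-U(z_1)\big)\leq\sum_j\pi_j\,\E[\Lambda_j(x)\mid z_j]
\end{equation}
and, with \(A_j\coloneqq\E[a(x)\mid z_j]\),
\begin{equation}\label{eq:almost}
\Delta_j(A_j-A_{j+1})\leq2(z_m-z_1)\quad\text{for every }j<m.
\end{equation}
\end{lemma}

\begin{proof}
After the first report \(z_j\), let \(o_j\) be the probability of an open decision, and let \(q_j(\hat\theta)\in[0,o_j]\) be the probability of supply if the second report is \(\hat\theta\). For \(\theta\in\R\), let \(W_j(\theta)\) be the maximum over \(\hat\theta\) of \(q_j(\hat\theta)\theta\) less the total expected payment. This function is convex with slopes in \([0,o_j]\). By BIC, \(q_j(\theta)\) is a subgradient of it at every \(\theta\) in the support of \(P_j\). Moreover, \(U(z_l)\geq A_jz_l+P_lW_j\), with equality for \(l=j\). Hence
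\begin{multline}\label{eq:sandwich}
\Delta_jA_j+(P_{j+1}-P_j)W_j\leq U(z_{j+1})-U(z_j)\\
\leq\Delta_jA_{j+1}+(P_{j+1}-P_j)W_{j+1}.
\end{multline}
Each \(W_j\) varies by at most \(z_m-z_1\) on \(\Theta\), which gives \eqref{eq:almost}.

By \eqref{eq:phi},
\[
\sum_j\pi_j\big(U(z_j)-U(z_1)\big)=\sum_{j<m}\pi_j\frac{z_j-\varphi_j}{\Delta_j}\big(U(z_{j+1})-U(z_j)\big).
\]
The first inequality in \eqref{eq:sandwich} therefore bounds the left side of \eqref{eq:optionbound} by \(\sum_j\pi_j(\varphi_jA_j-\E[\kappa(x)\mid z_j]+R_j)\), where
\[
R_j\coloneqq\sum_\theta P_j(\theta)q_j(\theta)(\theta-c)-\frac{z_j-\varphi_j}{\Delta_j}(P_{j+1}-P_j)W_j
\]
and the last term is absent for \(j=m\).

It remains to show that \(R_j\leq o_jO_j(\varphi_j,c)\). For \(y\in(0,o_j)\), let \(p(y)\) be the first point of \([z_1,z_m]\) at which the right derivative of \(W_j\) exceeds \(y\), or \(z_m\) if there is none. Then \(W_j(\theta)-W_j(z_1)=\int_0^{o_j}(\theta-p(y))^+\,dy\) on \(\Theta\). On the support of \(P_j\), the inequality \(q_j(\theta)>y\) implies \(\theta\geq p(y)\), and \(q_j(\theta)\leq y\) implies \(\theta\leq p(y)\). So there is an offer \((p(y),Y(y))\) for which \(Y(y)\) agrees with \(\{q_j>y\}\) on that support. Thus \(R_j\) is the integral over \(y\in(0,o_j)\) of the objective in \eqref{eq:O} at this offer.
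\end{proof}

\begin{definition}
The chain \(P\) is \textit{consistent} if \(O_k(v,c)=O_{k+1}(v,c)\) for all \(k\leq m-2\), \(v\leq z_k\), and \(c\in\R\).
\end{definition}

\subsection{Inconsistency makes secrecy profitable}

If consistency fails, the bound \eqref{eq:optionbound} can call for giving a lower type much more than a higher type. An agent who knows that she faces this problem will not comply. She will comply if she thinks she may instead face a second problem in which her incentives have room to spare.

\begin{lemma}\label{lem:obstruction}
If \(P\) is not consistent, then:
\begin{enumerate}[nosep]
\item \(P\) does not admit virtual values.
\item Requiring EPIC lowers the optimal profit in a buyer environment with two agents, two dates, and entry at date \(1\).
\item Requiring PIC lowers the optimal profit in a buyer environment with two agents and three dates.
\end{enumerate}
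\end{lemma}

\begin{proof}
Suppose that \(O_k(v,c)\neq O_{k+1}(v,c)\). By continuity, I may take \(v<z_k\). Choose \(\kappa_0\) strictly between these two numbers, and choose \(H>2(z_m-z_1)/\Delta_k\).

\textit{Two option problems.} Problem \(\mathcal A\) has one open decision and one closed decision. Start with coefficient zero for both, cost \(\kappa_0\) for the open one, and cost zero for the closed one. Let \(x^\star\) be the open decision if \(O_k(v,c)>\kappa_0\) and the closed decision otherwise. Raise the coefficient of \(x^\star\) to \(H\) and its cost by \(Hv\).

Choose \(\varphi_1<\dots<\varphi_m=z_m\) with \(\varphi_j<z_j\) for \(j<m\), with \(\varphi_k=v\), and with \(\varphi_{k+1}\) close to \(v\). This is possible because \(k+1<m\). Solving \eqref{eq:phi} downward from \(j=m-1\) and normalizing gives a full-support prior \(\pi\) with these virtual values. In \(\mathcal A\), the unique maximizer of \(\Lambda_k\) is \(x^\star\). If \(\varphi_{k+1}\) is close enough to \(v\), the unique maximizer of \(\Lambda_{k+1}\) is the other decision. Therefore:
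\begin{equation}\label{eq:conflict}
\text{maximizing both \(\Lambda_k\) and \(\Lambda_{k+1}\) in \(\mathcal A\) violates \eqref{eq:almost},}
\end{equation}
because it gives \(A_k=H\) and \(A_{k+1}=0\).

Problem \(\mathcal B\) has closed decisions \(l=1,\dots,m\), with coefficient \(Kl\) and cost \(K\sum_{h<l}(\varphi_h+\varphi_{h+1})/2\), where \(K>0\). In \(\mathcal B\), decision \(j\) maximizes \(\Lambda_j\). Let \(\Pi_{\mathcal A}\) and \(\Pi_{\mathcal B}\) be the values of \(\sum_j\pi_j\max_x\Lambda_j(x)\) in the two problems.

The \textit{plan for \(j\)} in \(\mathcal B\) is decision \(j\). In \(\mathcal A\), it is a maximizer of \(\Lambda_j\), followed, if that decision is open, by an offer attaining \(O_j(\varphi_j,c)\). An agent facing an offer reports truthfully whatever she knows. Let \(g_j(\theta)\) be the payoff of entry type \(\theta\) from the plan for \(j\) in \(\mathcal A\). It does not depend on \(K\). Fix \(K\) so large that the functions
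\[
G_j(\theta)\coloneqq\lambda g_j(\theta)+\lambda'Kj\theta
\]
satisfy the hypothesis of Lemma~\ref{lem:fees}, both for \((\lambda,\lambda')=(1,1)\) and for \((\lambda,\lambda')=(\pi_1,1-\pi_1)\). With the fees from that lemma, the lowest type obtains zero and all adjacent downward constraints bind. The calculation in Lemma~\ref{lem:option} then holds with equality, so the designer earns \(\lambda\Pi_{\mathcal A}+\lambda'\Pi_{\mathcal B}\).

\textit{Virtual values.} By \eqref{eq:optionbound}, the optimal profit in \(\mathcal B\) is at most \(\Pi_{\mathcal B}\). In \(\mathcal A\) it is strictly below \(\Pi_{\mathcal A}\). Indeed, the right side of \eqref{eq:optionbound} is continuous on the compact set of decision probabilities that satisfy \eqref{eq:almost}, and by \eqref{eq:conflict} it never reaches \(\Pi_{\mathcal A}\) there. Now consider the environment in which the designer makes the decisions of both problems for one agent, with coefficients and costs added. Its optimal profit is at least \(\Pi_{\mathcal A}+\Pi_{\mathcal B}\), by the case \(\lambda=\lambda'=1\). But for any \(\psi^\pi\), its maximal virtual surplus is the sum of the maximal virtual surpluses of the two problems. This proves the first claim.

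\textit{Two agents.} Let both agents have the prior \(\pi\). The designer selects one of the two problems and then makes that problem's decisions for agent \(1\). Selecting \(\mathcal B\) gives agent \(2\) the coefficient \(N>0\) at date \(1\) and costs an additional \(N(\varphi_1+\varphi_2)/2\). All of agent \(2\)'s other coefficients are zero. There are two timings. In the \textit{simultaneous} one, both agents enter at date \(1\), and the selection and the first decision are both made then. In the \textit{staggered} one, agent \(2\) enters and the selection is made at date \(1\), while agent \(1\) enters at date \(2\) and her problem occupies dates \(2\) and \(3\).

For a first decision \(x\) of either problem, let
\[
\Lambda_{jl}(x)\coloneqq\Lambda_j(x)+N\Big(\varphi_l-\frac{\varphi_1+\varphi_2}{2}\Big)\mathbf 1\{x\in\mathcal B\},
\]
and let \(\Pi^\star\coloneqq\sum_{j,l}\pi_j\pi_l\max_x\Lambda_{jl}(x)\). Choose \(N\) so large that every maximizer of \(\Lambda_{jl}\) lies in \(\mathcal A\) if \(l=1\) and in \(\mathcal B\) if \(l>1\).

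Under either timing, the following mechanism is IR and BIC. If agent \(2\) reports the entry value \(z_1\), select \(\mathcal A\) and charge her nothing. Otherwise, select \(\mathcal B\) and charge her \(Nz_2\). If agent \(1\) reports \(z_j\), carry out the plan for \(j\) and charge the fee for \((\lambda,\lambda')=(\pi_1,1-\pi_1)\). Since \(\sum_{l>1}\pi_l\varphi_l=(1-\pi_1)z_2\), this mechanism earns \(\Pi^\star\).

Now take an IR mechanism that is EPIC under the simultaneous timing or PIC under the staggered timing. In both cases, agent \(1\) cannot gain by conditioning her strategy on agent \(2\)'s entry value. Conditional on that value being \(z_l\), she therefore faces a BIC mechanism for the option problem whose first decisions are those of \(\mathcal A\) and \(\mathcal B\) together. Agent \(2\)'s later reports act as lotteries in this mechanism. Thus \eqref{eq:optionbound} and \eqref{eq:almost} hold conditional on each \(l\).

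Agent \(2\)'s type \(z_{l+1}\) can report \(z_l\) and then simulate the chain from \(z_l\). Hence \(U_2(z_{l+1})-U_2(z_l)\geq\Delta_lN\Pr(\mathcal B\mid z_l)\). Combining these bounds with \eqref{eq:phi} and IR shows that profit is at most
\[
\sum_{j,l}\pi_j\pi_l\,\E[\Lambda_{jl}(x)\mid z_j,z_l].
\]
This reaches \(\Pi^\star\) only if every \(\Lambda_{jl}\) is maximized with probability one, which \eqref{eq:conflict} rules out at \(l=1\). By compactness of the set of decision probabilities, as before, profit is bounded away from \(\Pi^\star\).
\end{proof}

\subsection{Solving the consistency equations}

Consistency expresses the first \(m-1\) rows of \(P\) through a single family of affine functions. To read the rows from that expression, I use the following observations. Suppose that a finite measure \(Q\) on \(\R\), weights \(\omega_h>0\), and numbers \(b_h\) satisfy
\[
\int(\theta-c)^+\,dQ(\theta)=\max_{0\leq l\leq L}\sum_{h=1}^l\omega_h(b_h-c)\quad\text{for every }c\in\R.
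\]
The atoms of \(Q\) are the kinks of this function, and their masses are the jumps in its slope. The right side is the upper envelope of \(L+1\) lines, and lines \(l-1\) and \(l\) cross at \(b_l\). Consequently:
\begin{enumerate}[label=(E\arabic*),nosep]
\item \(Q\) has at most \(L\) atoms, and exactly \(L\) only if \(b_1>\dots>b_L\).
\item If \(b_1\geq\dots\geq b_L\), then \(Q=\sum_h\omega_h\delta_{b_h}\).
\item The largest atom of \(Q\) is the largest \(\omega\)-weighted average of an initial segment \(b_1,\dots,b_l\). Its mass is the weight of the longest segment attaining that average. The smallest atom is the smallest weighted average of a final segment.
\end{enumerate}

Write \(n\coloneqq m-1\). Let \(y_1>\dots>y_L\) be the atoms of \(P_n\), with masses \(\omega_1,\dots,\omega_L\), and put \(y_0\coloneqq z_m\) and \(y_{L+1}\coloneqq z_1\). Define
\[
r(p)\coloneqq\frac{C_m(p)-C_n(p)}{\Delta_n},\qquad
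r_l\coloneqq\min_{p\in[y_{l+1},y_l]}r(p)\quad(0\leq l\leq L),
\]
and
\[
f_l(v)\coloneqq y_l-(z_n-v)\frac{r_l-r_{l-1}}{\omega_l}\quad(1\leq l\leq L).
\]

\begin{lemma}\label{lem:represent}
If \(P\) is consistent, then
\begin{equation}\label{eq:represent}
C_j(c)=\max_{0\leq l\leq L}\sum_{h=1}^l\omega_h\big(f_h(z_j)-c\big)\quad\text{for all }j\leq n\text{ and }c\in\R.
\end{equation}
The mean of \(P_\theta\) is affine in \(\theta\) on all of \(\Theta\), with slope \(r_L\). On \([z_1,z_n]\), \(f_1\leq z_m\) and \(f_L\geq z_1\). If either function meets its bound at a point of \((z_1,z_n]\), that function is constant.
\end{lemma}

\begin{proof}
An offer sells to the top \(l\) atoms of \(P_n\) for some \(l\), and the prices compatible with \(l\) are exactly those in \([y_{l+1},y_l]\). On \([y_1,z_m]\) the function \(C_n\) vanishes, so \(r_0=r(z_m)=0\). Hence, for \(v\leq z_n\),
\[
O_n(v,c)=\max_l\Big\{\sum_{h\leq l}\omega_h(y_h-c)-(z_n-v)r_l\Big\}=\max_l\sum_{h\leq l}\omega_h\big(f_h(v)-c\big).
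\]
Consistency gives \(C_j(c)=O_j(z_j,c)=\dots=O_n(z_j,c)\), which is \eqref{eq:represent}.

Let \(\mu_j\) be the mean of \(P_j\). Taking \(c\) very negative in \eqref{eq:represent} yields \(\mu_j=\mu_n-(z_n-z_j)r_L\) for \(j\leq n\). On \([z_1,y_L]\), the slope of \(C_n\) is \(-1\) and that of \(C_m\) is at least \(-1\). Hence \(r_L=r(z_1)=(\mu_m-\mu_n)/\Delta_n\), and the formula for \(\mu_j\) extends to \(j=m\).

By (E3), \(f_1(z_j)\leq z_m\) and \(f_L(z_j)\geq z_1\) for \(j\leq n\). These bounds extend to \([z_1,z_n]\), and an affine function that meets its bound in the interior of an interval is constant. If \(f_1(z_n)=y_1=z_m\), then \(r_1\leq r(z_m)=r_0\). So \(f_1\) is nonincreasing, and the bound at \(z_1\) makes it constant. If \(f_L(z_n)=y_L=z_1\), then \(r_{L-1}\leq r(z_1)=r_L\). So \(f_L\) is nondecreasing, and the bound at \(z_1\) makes it constant.
\end{proof}

The \textit{mirror} of \(P\) is the chain on \(-\Theta\) followed by \(-\theta_t\) when \(\theta_t\) follows \(P\).

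\begin{lemma}\label{lem:twosided}
If \(P\) and its mirror are both consistent, then \(P\) is serially independent or an extreme-reset chain.
\end{lemma}

\begin{proof}
By \eqref{eq:represent} and (E1), \(P_2\) has no more atoms than \(P_n\). The mirror gives the reverse inequality, so \(P_2\) has exactly \(L\) atoms. Thus \(f_1>\dots>f_L\) at both \(z_2\) and \(z_n\), hence throughout \(\Theta^\circ\coloneqq\{z_2,\dots,z_n\}\). By (E2), \(P_\theta=\sum_h\omega_h\delta_{f_h(\theta)}\) for \(\theta\in\Theta^\circ\). In particular, each \(f_h\) maps \(\Theta^\circ\) into \(\Theta\).

On \(\Theta^\circ\), only \(f_1\) can take the value \(z_m\) and only \(f_L\) can take the value \(z_1\). By Lemma~\ref{lem:represent}, a function that does so is constant. A nonconstant \(f_h\) therefore maps \(\Theta^\circ\) injectively into itself, and so permutes it. Two such functions would have the same sum over \(\Theta^\circ\), contradicting their strict order. This leaves two cases.

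In the first, every \(f_h\) is constant. Then \(P_1=\dots=P_n\), and the mean has slope zero.

In the second, exactly one of them is nonconstant. Call it \(\sigma\), and call its weight \(\alpha\). The others are constants outside \(\sigma(\Theta^\circ)=\Theta^\circ\), so they lie in \(\{z_1,z_m\}\). By (E3), applied to the initial segment ending with \(\sigma\) and the final segment beginning with it, \(\sigma(z_1)\in[z_1,z_m]\). By (E2), formula \eqref{eq:reset} holds for every \(\theta\neq z_m\), with suitable \(\beta\) and \(\gamma\). The mean has nonzero slope.

The mirror yields the same two cases for the rows \(P_2,\dots,P_m\), and the slope of the mean determines which case applies. If the slope is zero, all rows coincide. Otherwise, \eqref{eq:reset} also holds for every \(\theta\neq z_1\), with parameters \((\alpha',\beta',\gamma',\sigma')\). Both \(\sigma(z_2)\) and \(\sigma'(z_2)\) lie in \(\Theta^\circ\), so comparing the two expressions for \(P_2\) gives \((\alpha,\beta,\gamma)=(\alpha',\beta',\gamma')\). Each of \(\alpha\sigma+\beta z_1+\gamma z_m\) and \(\alpha\sigma'+\beta z_1+\gamma z_m\) agrees with the affine mean at two or more points, so \(\sigma=\sigma'\). Thus \eqref{eq:reset} holds on all of \(\Theta\), and \(\sigma\) is an affine bijection of \(\Theta\). It is therefore the identity or the reflection.
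\end{proof}

For a stochastically monotone chain, the mirror is not needed.

\begin{lemma}\label{lem:onesided}
If \(P\) is consistent and stochastically monotone, then it is serially independent or an extreme-reset chain with \(\sigma\) the identity.
\end{lemma}

\begin{proof}
Stochastic monotonicity makes \(r\) nonincreasing. Hence \(r_l=r(y_l)\), and every \(f_h\) is nondecreasing. If all are constant, then \(P_1=\dots=P_n\). The row \(P_m\) dominates these and has the same mean, so it equals them.

Otherwise, let \(f_k\) be the first nonconstant function. By Lemma~\ref{lem:represent}, \(y_k<z_m\). For \(j\leq n\), we have \(f_h(z_j)=y_h>y_k\) when \(h<k\), and \(f_h(z_j)\leq y_k\) when \(h\geq k\). Therefore \eqref{eq:represent} splits as
\[
C_j(c)=\sum_{h<k}\omega_h(y_h-c)^++\max_{k-1\leq l\leq L}\sum_{h=k}^l\omega_h\big(f_h(z_j)-c\big).
\]
Accordingly, \(P_j=\sum_{h<k}\omega_h\delta_{y_h}+Q_j\), where by (E3) the largest atom of \(Q_j\) is
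\[
\xi_j\coloneqq\max_{k\leq l\leq L}\bar f_l(z_j),\qquad\bar f_l\coloneqq\frac{\sum_{h=k}^l\omega_hf_h}{\sum_{h=k}^l\omega_h}.
\]
Every \(\bar f_l\) is strictly increasing, so \(\xi_1<\dots<\xi_n=y_k<z_m\). These numbers lie in \(\Theta\), which forces \(\xi_j=z_j\). In particular, \(y_k=z_n\), and \(P_j=\gamma\delta_{z_m}+Q_j\) with \(\gamma\coloneqq P_n(z_m)\).

Put \(\alpha\coloneqq\omega_k\) and \(\beta\coloneqq1-\alpha-\gamma\). I claim that \(Q_j(z_j)=\alpha\) for \(2\leq j\leq n\). This is immediate for \(j=n\). For \(2\leq j<n\), suppose that \(\bar f_l(z_j)=z_j\). The affine function \(\bar f_l\) lies weakly below the identity at \(z_1\) and \(z_n\), so it is the identity. Then \(\bar f_l(z_n)=y_k\), which requires \(l=k\). The claim follows from (E3).

Since \(Q_1\) is concentrated on \(z_1\) and \(Q_2\) on \(\{z_1,z_2\}\), the mean of \(P_\theta\) is \(\alpha\theta+\beta z_1+\gamma z_m\) at \(z_1\) and \(z_2\), hence everywhere. For \(2\leq j\leq n\), the row \(P_j\) has mass \(\gamma\) at \(z_m\) and mass \(\alpha\) at \(z_j\), so its mean forces the remaining mass onto \(z_1\).

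Only the last row is left. If \(\beta=0\), then \(k=L\). If \(\beta>0\), then \(k=L-1\) and \(y_L=z_1\), so \(f_L\) is constant by Lemma~\ref{lem:represent}. In both cases \(r_k=r_L=\alpha\). But \(r_k=r(z_n)=P_m(z_m)-\gamma\). Thus \(P_m(z_m)=\alpha+\gamma\), and the mean again forces the remaining mass onto \(z_1\).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:iron}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fourth condition implies the first by Proposition~\ref{prop:suff}. The first implies the second and the third, because matching preserves IR and does not lower profit, and because EPIC implies PIC.

Suppose that the fourth condition fails. Then \(m\geq3\), and by Lemma~\ref{lem:twosided} either \(P\) or its mirror is inconsistent. An environment for the mirror becomes an environment for \(P\), with the same payoffs, when every value and every coefficient changes sign. In either case, Lemma~\ref{lem:obstruction} supplies environments of the stated sizes in which the second and third conditions fail.
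\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iron}]
Under the third condition, \(\rho\geq0\). Proposition~\ref{prop:suff} and Lemma~\ref{lem:implement} then give the first two conditions and the final claim. If the third condition fails, then \(m\geq3\), since every stochastically monotone two-state chain satisfies it. By Lemma~\ref{lem:onesided}, \(P\) is inconsistent. By Lemma~\ref{lem:obstruction}, the first two conditions fail.
\end{proof}

\section{Relation to the literature}

\citet{MV} and \citet{GGKMS} prove that Bayesian and dominant-strategy implementation are equivalent in static linear models. My notion of matching, which lets surplus rise, is that of \citet{KL}. Comparing the two classes of mechanisms through their support functions, as in Proposition~\ref{prop:suff}, is the method of \citet{GK}. The formulation in which one primitive is fixed and equivalence is required in every finite environment is that of \citet{Wh}, who characterizes the static utility functions with this property. Here flow utility is always linear in a scalar value, so every failure is caused by the law of motion.

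Periodic \textit{ex post} incentive compatibility is the solution concept of the efficient mechanisms of \citet{BV} and \citet{AS}. The closest results to mine concern profit. \citet{PST} show that the solution to a relaxed problem can be implemented in periodic \textit{ex post} equilibrium when it is suitably monotone. \citet{KLN10} pose the question of which restrictions permit the design of optimal dynamic mechanisms. They and \citet{KLN13} construct optimal EPIC mechanisms in separable environments, and the later paper shows by example that the relaxation behind them can fail otherwise. These papers treat continuous entry values and impose regularity conditions. They give sufficient conditions, whereas Theorems~\ref{thm:main} and~\ref{thm:iron} give a necessary and sufficient one that covers all full-support priors. My theorems are confined to finitely many values, finite horizons, and transitions that decisions do not affect.\footnote{\citet{BH} compare disclosure policies within a fixed format, the repeated first-price auction. \citet{DS} study a fixed mechanism that leaks the designer's own information through repeated use.}

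For a single agent, \citet{BB} treat constant and serially independent types, and \citet{Ba} treats positively correlated two-state chains. The virtual values \eqref{eq:virtual} reduce to the familiar ones in those cases. \citet{BL} show that with more types, local incentive constraints often fail to identify the optimal contract. That leaves open whether a suitable ironing could repair the virtual values, as it does in the static problem. Theorem~\ref{thm:iron} shows that, outside the chains it lists, there are priors for which no repair can be independent of the allocation problem. Virtual values that vary with the problem are a different matter: they come from duality \citep{CDW}, and \citet{MPTZ} derive them for dynamic auctions with \textit{ex post} participation constraints.

The proof of necessity also draws on known ideas. Option contracts are the instrument of sequential screening \citep{CL,ES}. \citet{MT} observe that a principal who conceals a state can trade slack in an agent's constraints across states, and \citet{DPT} relate such concealment to multiproduct monopoly. \citet{AFHH} connect Myerson's method to the linearity of optimal revenue in the allocation constraint. The consistency equations determine exactly which chains leave no slack worth trading.

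\end{document}
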